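\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\e}{\varepsilon}
\newcommand{\pdo}{\psi\mathrm{do}}
\newcommand{\detz}{\mathrm{det}_{\zeta}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{$\zeta$-Determinants and Double Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We show that in no dimension does the ball extremize the zeta determinant of the Neumann--Poincar\'e operator among smooth, strictly convex domains.

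By an \emph{ovaloid} we mean a smooth closed convex hypersurface $\Sigma\subset\R^n$, $n\ge3$, with positive principal curvatures. Its Neumann--Poincar\'e, or double layer, operator is
\[
Ku(p)=\frac1{|\Sph^{n-1}|}\int_\Sigma\frac{\langle p'-p,\nu(p')\rangle}{|p'-p|^{n}}\,u(p')\,dS(p'),
\]
where $\nu$ is the outer normal. The eigenvalues $\mu_j$ of $K$ are real. We call $\Sigma$ \emph{regular} if none of them is zero, and then set
\[
Z(s)=\sum_j|\mu_j|^{s},\qquad F(\Sigma)=\log\detz|K|^{-1}=-Z'(0).
\]
Omitting the trivial eigenvalue $1/2$ would change $F$ by a constant. The following case already shows that the regularization matters.

\subsubsection{Example: nearly round spheroids}

On $\Sph^2$ the eigenvalues are $1/(4l+2)$, with multiplicity $2l+1$. So $Z(s)=2^{-s}(1-2^{1-s})\zeta(s-1)$, and the determinant is $2^{1/4}e^{\zeta'(-1)}$. Deform the sphere to $\{e^{\e f(\omega)}\omega\}$, where $f$ is a harmonic of degree two with mean square one. Each eigenvalue splits into a cluster whose mean is unchanged to order $\e^2$. (For exact ellipsoids it is unchanged altogether \cite{Ri}.) By convexity, every cluster with $l\ge1$ contributes \emph{more} than before to the formal sum $\sum\log(1/\mu_j)$. Nevertheless the regularized sum decreases. Theorem~\ref{hessian} gives
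\[
F=F(\Sph^2)-\tfrac18(159-54\gamma)\,\e^2+O(\e^3),
\]
where $\gamma$ is Euler's constant.

\subsubsection{Onofri and Branson on round spheres}

The round metric maximizes the determinant of the Laplacian on $\Sph^2$ at fixed area \cite{On,OPS}. Branson \cite{Br} studied the corresponding problem for conformally covariant operators on higher spheres, where the type of the extremum alternates with the dimension.

\subsubsection{Okikiolu on Hessians}

Okikiolu \cite{Ok1,Ok2} analysed the Hessian of the determinant of a Laplacian through its behaviour on perturbations of high frequency. M\o ller and \O rsted \cite{MO} determined the Hessians of conformal functionals at the round sphere from its symmetries. We borrow the idea of testing at high frequency. Here it is applied away from critical points, with enough control of the nonlinear terms to change the determinant by an unbounded amount.

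\subsubsection{Extremal problems for the double layer}

Miyanishi \cite{Mi} proved a Weyl law for $K$ in $\R^3$ whose coefficient involves the Willmore energy, and so is smallest for the sphere; see also \cite{MR}. Miyanishi and Suzuki \cite{MS} proposed the ball as the minimizer of the Schatten norms of $K$. Shape derivatives of eigenvalues are computed in \cite{Gr,AKMU}.

A sharp comparison of Fredholm determinants is given in \cite[Theorem 19.4]{HF}. It does not carry over to the zeta determinant. The question is asked there whether the ball extremizes $\detz|K|^{-1}$ among smooth domains with positive principal curvatures, and the second variation is also left open.

\subsubsection{The answer}

There is no extremal domain at all.

\begin{thm}\label{main}
For every $n\ge3$, as $\Sigma$ ranges over the regular ovaloids in $\R^n$,
\[
\inf\detz|K|^{-1}=0,\qquad \sup\detz|K|^{-1}=\infty .
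\]
If $n\equiv0,3 \pmod 4$, the determinant tends to $0$ along a family converging in $C^2$ to the sphere, and to $\infty$ along a family converging in $C^2$ to a regular oblate spheroid. If $n\equiv1,2\pmod 4$, the same holds with $0$ and $\infty$ interchanged.
\end{thm}

In $\R^3$ we also obtain the second variation in closed form. Write $\psi=\Gamma'/\Gamma$.

\begin{thm}\label{hessian}
Let $f$ be a real spherical harmonic of degree $m\ge2$ on $\Sph^2$ with mean square one. Put $M=m(m+1)$ and $\Sigma_\e=\{e^{\e f(\omega)}\omega\}$. At $\e=0$ the first derivative of $F(\Sigma_\e)$ vanishes, and
\begin{equation}\label{hess}
\frac{d^2}{d\e^2}F(\Sigma_\e)=-\frac{M(M-2)}{48}\Big(3(M+3)\,\psi(m+1)+5M+9\Big)<0 .
\end{equation}
\end{thm}

Harmonics of different degrees are orthogonal for the Hessian, by rotation invariance. Degrees $0$ and $1$ correspond to dilations and translations, which preserve $F$. So in $\R^3$ the ball passes the second derivative test for a maximum, although it is not a global one.

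\subsubsection{Example: the Willmore energy}

The proof of Theorem~\ref{hessian} gives the second variation of $Z(s)$ for all $s$, and this allows a check. By \cite{Mi}, the residue of $Z$ at $s=2$ is $(3W-4\pi)/64\pi$, where $W$ is the Willmore energy. Since $W(\Sigma_\e)=4\pi+\pi M(M-2)\e^2+O(\e^3)$, the $\e^2$ coefficient of the residue must be $3M(M-2)/64$. This is what \eqref{Z2} and \eqref{moments} below give.

\section{Double Layer Operators}

Throughout, $d=n-1$, and $\II$ is the (positive) second fundamental form.

\subsection{The determinant}\label{det}

In local polar coordinates $(r,\theta)$ centred at $x\in\Sigma$, the kernel of $K$ is $r^{1-d}$ times a smooth function of $(x,r,\theta)$. Its leading term is $\II(\theta,\theta)r^{1-d}/(2|\Sph^{n-1}|)$. Hence $K$ is a classical pseudodifferential operator ($\pdo$) of order $-1$, depending smoothly on $\Sigma$, with principal symbol
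\begin{equation}\label{symbol}
\frac{\sigma(x,\xi)}{4|\xi|},\qquad \sigma(x,\xi)=\tr\II-\frac{\II(\xi,\xi)}{|\xi|^2}>0 .
\end{equation}

Let $S$ be the single layer operator, which is positive and elliptic of order $-1$. Plemelj's identity $KS=SK^*$ (see \cite{KPS}) says that $T=S^{-1}K$ is self-adjoint on $L^2$. Equivalently, $K$ is self-adjoint on $H^{1/2}$ for the inner product $\langle S^{-1}u,v\rangle$. Since $T$ has order zero and positive principal symbol, only finitely many $\mu_j$ are $\le0$.

For regular $\Sigma$, therefore, $Q=|K|^{-1}$ is an elliptic $\pdo$ of order one with positive spectrum. It differs from $K^{-1}$ by a smoothing operator of finite rank. By \cite{Se}, $Z(s)=\Tr Q^{-s}$ continues meromorphically and is regular at $0$.

For a classical $\pdo$ $P$, let $\Tr^Q(P)$ be the constant term of $\Tr(PQ^{-s})$ at $s=0$. In a smooth family of invertible operators, the continuation of $Z(s)$ commutes with differentiation in the parameter \cite{BFK,KV}. From $\dot Z(s)=s\Tr(K^{-1}\dot K\,Q^{-s})$ we obtain
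\begin{equation}\label{variation}
\dot F=-\Tr^Q(K^{-1}\dot K).
\end{equation}

\subsection{Deformations}

\begin{lem}\label{first}
Let $e\in\R^n$ be a fixed unit vector and $f\in C^\infty(\Sigma)$. Pull back to $\Sigma$ the double layer operator of $\{p+\e f(p)e\}$. Its derivative at $\e=0$ is $[R,f]\nabla$. Here $R$ is a classical $\pdo$ of order zero from vector fields to functions, independent of $f$, with principal symbol $\pm\frac i2(e\cdot\nu)\langle\xi,\cdot\rangle/|\xi|$.
\end{lem}

\begin{proof}
Let $\Theta=|\Sph^{n-1}|^{-1}|z|^{-n}\iota_z(\dd z_1\wedge\dots\wedge\dd z_n)$ be the solid angle form, which is closed on $\R^n\setminus\{0\}$. The deformed operator is $u\mapsto\int_\Sigma u\,\phi_\e^*\Theta$, where $\phi_\e(p')=p'-p+\e(f(p')-f(p))e$. By Cartan's formula,
\[
\partial_\e\phi_\e^*\Theta\big|_{\e=0}=\dd\big((f-f(p))\,\phi_0^*\iota_e\Theta\big).
\]
Integrate by parts outside a small ball about $p$. The boundary term tends to a multiple of $\int_{\Sph^{d-1}}\dd f(\theta)\,d\theta=0$. What remains is $[R,f]\nabla u$, with
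\[
RV(p)=-\,\mathrm{p.v.}\!\int_\Sigma V^\flat\wedge\phi_0^*\iota_e\Theta .
\]
The leading part of the kernel of $R$ is the Riesz kernel $\pm(e\cdot\nu)\,|\Sph^{n-1}|^{-1}z|z|^{-n}$ on $T_p\Sigma$, which has the stated symbol.
\end{proof}

\subsubsection{Example: oblate spheroids}

For $0<t\le1$ let $E_t=D_t\Sph^{n-1}$, where $D_t=\mathrm{diag}(1,\dots,1,t)$.

\begin{lem}\label{generic}
$E_t$ is regular for all $t$ outside a discrete subset of $(0,1]$.
\end{lem}

\begin{proof}
Pulled back to the sphere, $K_t$ has kernel $t\,|\Sph^{n-1}|^{-1}(1-\omega\cdot\eta)|D_t(\omega-\eta)|^{-n}$. This is an analytic family of Fredholm operators $L^2\to H^1$. At $t=1$ the eigenvalues are $(n-2)/(2(2l+n-2))$, so $K_1$ is invertible. Apply the analytic Fredholm theorem.
\end{proof}

Flat spheroids have negative eigenvalues, as observed in \cite{Ah}. This gives a quick proof that the ball is never a maximizer. Together with Theorem~\ref{hessian}, it answers the question in $\R^3$ independently of \S\S\ref{finite}--\ref{corr}.

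\begin{prop}
There is $t_*\in(0,1)$ such that $E_t$ is regular for $t_*<t\le1$ and $F(E_t)\to+\infty$ as $t\downarrow t_*$.
\end{prop}

\begin{proof}
The Newton potential of an ellipsoid is quadratic inside it. Differentiating it, the single layer potential of $\nu_n$ equals $N_tx_n$ there, with the classical depolarization factor
\[
N_t=\frac12\int_0^\infty(1+u)^{-3/2}(1+t^2u)^{-d/2}\,du .
\]
The jump relation gives $K_t^*\nu_n=(\frac12-N_t)\nu_n$, and $N_t\to1$ as $t\to0$. So the bottom of the spectrum of $T_t$, which is continuous in $t$, is positive at $t=1$ and negative for small $t$. Let $t_*$ be its largest zero.

Identify the spaces $L^2(E_t)$ using half-densities. The essential spectrum of $T_{t_*}$ is positive, so the projection $\Pi$ onto its kernel is a non-zero smoothing operator. For $t>t_*$, integrate \eqref{variation} along $K_t+uS_t\Pi$, $0\le u\le1$. The trace is an ordinary one, and we find
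\[
\detz K_t^{-1}=\frac{\detz(K_t+S_t\Pi)^{-1}}{\mathrm{det}_F\big(I-(T_t+\Pi)^{-1}\Pi\big)},
\]
with $\mathrm{det}_F$ the Fredholm determinant. Since $T_{t_*}+\Pi$ is invertible, the numerator has a positive limit, while the denominator tends to zero.
\end{proof}

\section{The Hessian at the Sphere}

In this section $n=3$, and $f,m,M$ are as in Theorem~\ref{hessian}.

\subsection{Expansion of the operator}

Let $B$ act as $a=l+\frac12$ on harmonics of degree $l$, and let $\Pi_a$ be the projection onto them. Put $r=|\omega-\eta|$. Then $B^2-\frac14$ is the non-negative Laplacian, $B^{-1}$ has kernel $1/(2\pi r)$, and Poisson's formula gives
\[
Bu(\omega)=\frac12u(\omega)+\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{u(\omega)-u(\eta)}{r^3}\,d\eta .
\]
On $\Sigma_\e$ we have $\nu\,dS=e^{2\e f}(\eta-\e\nabla f)\,d\eta$. With $\varphi=f(\eta)-f(\omega)$, the kernel of $K$ is therefore
\[
\frac{e^{\e\varphi/2}}{4\pi}\,
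\frac{e^{\e\varphi}-\omega\cdot\eta+\e\,\omega\cdot\nabla f(\eta)}{(2\cosh\e\varphi-2\,\omega\cdot\eta)^{3/2}} .
\]
Remove the factor $e^{\e\varphi/2}$ by conjugation, and expand the result as $K_0+\e K_1+\e^2K_2+\dots$. The three kernels are
\[
\frac1{8\pi r},\qquad\frac{\varphi+\omega\cdot\nabla f(\eta)}{4\pi r^3},\qquad-\frac{\varphi^2}{16\pi r^3}.
\]
Since $r^{-3}\omega\cdot\nabla f=\nabla_\eta(1/r)\cdot\nabla f$, an integration by parts gives
\[
K_0=\tfrac14B^{-1},\qquad K_1u=-\tfrac12[B,f]u-\tfrac12B^{-1}\mathrm{div}(u\nabla f),\qquad K_2=\tfrac18[[B,f],f].
\]
The product rule gives $\Pi_a\,\mathrm{div}((\Pi_bu)\nabla f)=\frac12(b^2-a^2-M)\,\Pi_af\Pi_bu$. Hence, with $w_{ab}=\Tr(\Pi_af\Pi_bf)$,
\begin{equation}\label{blocks}
\Pi_aK_1\Pi_b=\frac{M-(a-b)^2}{4a}\,\Pi_af\Pi_b,\qquad
\Tr(\Pi_aK_2)=\frac14\sum_b(a-b)\,w_{ab}.
\end{equation}

\subsection{Expansion of the zeta function}

For small $\e$, the operator $K$ is positive and self-adjoint for uniformly equivalent inner products on $H^{1/2}$. Cauchy's integral over the boundary of a sector shows that $K^z$ is $C^2$ in $\e$ in operator norm when $\re z>2$. Also $K^3$ is smooth in trace norm. So for $\re s>5$ we may expand $\Tr K^s$ to second order and evaluate the trace block by block.

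The coefficient of $\e$ vanishes, because $\Tr(\Pi_af)=0$ by the addition theorem. With $\mu_a=1/(4a)$, the coefficient of $\e^2$ is
\[
Z_2(s)=s\sum_a\mu_a^{s-1}\Tr(\Pi_aK_2)+\frac s2\sum_{a,b}\frac{\mu_a^{s-1}-\mu_b^{s-1}}{\mu_a-\mu_b}\,\Tr(\Pi_aK_1\Pi_bK_1),
\]
the quotient being a derivative when $a=b$. Insert \eqref{blocks} and symmetrize the first sum. Writing $\langle x^{-s}\rangle_{a,b}$ for the mean of $x^{-s}$ over the interval between $a$ and $b$, we get
\begin{equation}\label{Z2ab}
Z_2(s)=\frac{s(s-1)}{2\cdot4^{s}}\sum_{a,b}c_{a-b}\,w_{ab}\,\langle x^{-s}\rangle_{a,b},
\qquad c_j=(M-j^2)^2-j^2 .
\end{equation}

Put $A_k=(\frac12)_k/k!$ and $\pi_j=A_{(m+j)/2}A_{(m-j)/2}$ for $j=-m,-m+2,\dots,m$. Then the Legendre polynomial $P_m$ satisfies $P_m(\cos\theta)=\sum_j\pi_je^{ij\theta}$. For $a=l+\frac12$ and $b=l'+\frac12$, the Funk--Hecke formula and Adams' formula \cite{Ad} give
\[
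w_{ab}=2ab\int_{-1}^1P_lP_{l'}P_m=4ab\,\frac{A_{g-l}A_{g-l'}A_{g-m}}{(2g+1)A_g},\qquad 2g=l+l'+m .
\]
This holds when $g$ is an integer not less than $l,l',m$, and otherwise $w_{ab}=0$. Set $j=a-b$ and $y=a+b\in\{m+1,m+3,\dots\}$. Then
\[
\frac{A_{g-m}}{(2g+1)A_g}=\frac{(y-m+1)(y-m+3)\cdots(y+m-1)}{(y-m)(y-m+2)\cdots(y+m)}=\sum_k\frac{\pi_k}{y-k},
\]
the last step by comparing residues. Since $4ab=y^2-j^2$, formula \eqref{Z2ab} becomes
\begin{equation}\label{Z2}
\begin{aligned}
Z_2(s)&=\frac{s(s-1)}{2\cdot4^{s}}\sum_j\pi_jc_jU_j(s),\\
U_j(s)&=\sum_y\Big(y+\sum_k\pi_k\frac{k^2-j^2}{y-k}\Big)\langle x^{-s}\rangle_{\frac{y+j}2,\frac{y-j}2}.
\end{aligned}
\end{equation}

\subsection{Proof of Theorem~\ref{hessian}}

The mean in \eqref{Z2} equals $(y/2)^{-s}\big(1+s(s+1)j^2/(6y^2)+s\,O(y^{-4})\big)$. We use the Hurwitz values $\zeta(-1,c)=-\frac12(c^2-c+\frac16)$ and $\zeta(1+s,c)=1/s-\psi(c)+O(s)$. They give
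\[
U_j(s)=\frac{1+j^2}{12}-\frac{m^2}4+\frac12\sum_k\pi_k(k^2-j^2)\Big(\frac1s-\psi\big(\tfrac{m+1-k}2\big)\Big)+O(s).
\]
The Taylor series of $P_m(\cos\theta)$ shows that the moments of $\pi$ of orders $0,2,4,6$ are
\[
1,\qquad \tfrac12M,\qquad \tfrac18(3M^2-2M),\qquad\tfrac1{16}(5M^3-10M^2+8M).
\]
Consequently
\begin{equation}\label{moments}
\sum_j\pi_jc_j=\tfrac38M(M-2),\qquad\sum_j\pi_jc_j\,j^2=\tfrac1{16}M(M-2)(M-6).
\end{equation}

For the sums involving $\psi$, differentiate at $x=\frac12$ the Vandermonde identities
\[
\sum_{u+v=m}\frac{(\frac12)_u(x)_v}{u!\,v!}=\frac{(x+\frac12)_m}{m!},\qquad
\sum_{u+v=m}uv\,\frac{(\frac12)_u(x)_v}{u!\,v!}=\frac x2\,\frac{(x+\frac52)_{m-2}}{(m-2)!}.
\]
Here $k=u-v$, so that $k^2=m^2-4uv$. With $\Psi=\psi(m+1)-\log4$, the result is
\[
\sum_k\pi_k\,\psi\big(\tfrac{m+1-k}2\big)=\Psi,\qquad
\sum_k\pi_kk^2\,\psi\big(\tfrac{m+1-k}2\big)=\frac M2\Psi-\frac{m(m-1)}4 .
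\]
Thus
\[
U_j(s)=\frac12\Big(\frac M2-j^2\Big)\Big(\frac1s-\Psi\Big)+\frac{1+j^2}{12}-\frac M8+O(s).
\]
By \eqref{moments}, with $C_m=\frac1{16}M(M-2)(M+3)$,
\[
Z_2(s)=\frac{s(s-1)}{2\cdot4^s}\Big(C_m\big(s^{-1}-\Psi\big)-\frac{M^2(M-2)}{24}+O(s)\Big).
\]
Hence $Z_2'(0)=\frac12C_m(1+\psi(m+1))+\frac1{48}M^2(M-2)$. The second derivative of $F$ is $-2Z_2'(0)$, which is \eqref{hess}. It is negative because $M\ge6$ and $\psi(m+1)>0$.\qed

\section{A Finite Part Integral}\label{finite}

The effect on $F$ of a fine corrugation near a point of $\Sigma$ is governed by one integral over the cotangent space. We show here that its sign at an umbilic is opposite to its sign where one principal curvature dominates the others.

\subsection{Definition of $\kappa$}\label{kappa}

Let $\sigma>0$ be smooth, even and homogeneous of degree zero on $\R^d\setminus\{0\}$. For $k,q\in\R^d$, put $k_\pm=k\pm q/2$ and
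\begin{align*}
G(k,k')&=|k||k'|-k\cdot k'=\tfrac12\big(|k-k'|^2-(|k|-|k'|)^2\big),\\
\Phi(k,q)&=\frac{G(k_+,k_-)^2}{\sigma(k_+)\,\sigma(k_-)} .
\end{align*}
The function $\Phi$ is bounded in $k$, even in each of $k$ and $q$, and jointly homogeneous of degree four. As $k\to\infty$ it has an expansion in homogeneous terms of degrees $0,-2,-4,\dots$. So
\[
\int_{|k|\le\Lambda}\Phi(k,q)\,dk=\sum_{0\le2j<d}b_j\Lambda^{d-2j}+\rho\log\Lambda+I+o(1),
\]
with $\rho=0$ when $d$ is odd. Define
\[
\kappa(\sigma,q)=I\quad(d\text{ odd}),\qquad\kappa(\sigma,q)=-\rho\quad(d\text{ even}).
\]
This depends continuously on $\sigma$, on $q\ne0$ and on the Euclidean structure.

The value of $\kappa$ is unchanged if the ball $|k|\le\Lambda$ is replaced by the dilate by $\Lambda$ of a fixed ellipsoid, or by an ellipsoid with semi-axes $\sqrt{\Lambda^2+\frac14},\Lambda,\dots,\Lambda$. It is also unchanged if $\Phi(k,q)$ is replaced by $\frac12\sum_\pm\Phi(k\pm q/2,q)$. Indeed, each of these operations alters the integral by a quantity with an expansion in the powers $\Lambda^{d-2j}$. Such an expansion contains no logarithm, and no constant if $d$ is odd.

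\subsection{The two signs}

Let $\Gamma_*=\Gamma$ if $d$ is odd. If $d$ is even, let $\Gamma_*(z)$ be $-2$ times the residue of $\Gamma$ at $z$. Set $\gamma_d=\Gamma_*(-d/2)$. In both cases $\Gamma_*(1-d/2)=-\frac d2\gamma_d$, and
\begin{equation}\label{sign}
\gamma_d>0\ \text{ if } n\equiv0,3,\qquad\gamma_d<0\ \text{ if } n\equiv1,2\pmod4 .
\end{equation}
Write $k=(k_1,k'')\in\R\times\R^{d-1}$ and $\sigma_\delta(k)=(\delta^2k_1^2+|k''|^2)/|k|^2$. In particular $\sigma_1=1$.

\begin{prop}\label{signs}
Let $q$ be a unit vector with $q_1=0$. There are constants $C,C'>0$ such that
\[
\kappa(\sigma_1,q)=-C\gamma_d,\qquad\lim_{\delta\to0}\delta^5\kappa(\sigma_\delta,q)=C'\gamma_d .
\]
\end{prop}

\begin{proof}
Use the spheroidal coordinates
\[
u=(|k_+|+|k_-|)^2-1\ge0,\qquad v=|k_+|-|k_-|\in[-1,1],\qquad\theta\in\Sph^{d-2}.
\]
The component of $k$ orthogonal to $q$ is $\frac12\sqrt{u(1-v^2)}\,\theta$, and $4|k_+||k_-|=u+1-v^2$. Up to a positive constant,
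\[
dk=(u+1-v^2)\,\big(u(1-v^2)\big)^{(d-3)/2}(1+u)^{-1/2}\,du\,dv\,d\theta .
\]
By \S\ref{kappa} we may cut off at $u=4\Lambda^2$. Let $\lambda>0$, $\beta>-1$ and $b-\beta-1\in\{-\frac d2,1-\frac d2\}$. By Euler's beta integral, the rule defining $\kappa$ assigns to $\int u^\beta(u+\lambda)^{-b}\,du$ the value
\begin{equation}\label{beta}
\lambda^{\beta+1-b}\,\Gamma(\beta+1)\,\Gamma_*(b-\beta-1)/\Gamma(b).
\end{equation}

For $\sigma=1$ we have $\Phi=\frac14(1-v^2)^2$. The integrand in $u$ is
\[
u^{(d-3)/2}\big((1+u)^{1/2}-v^2(1+u)^{-1/2}\big),
\]
and \eqref{beta} gives $\Gamma(\frac{d-1}2)\,\gamma_d\,(v^2d-1)/(2\sqrt\pi)$. The remaining weight is $(1-v^2)^{(d+1)/2}$, for which the mean of $v^2$ is $1/(d+4)<1/d$. This proves the first formula.

For the second, substitute $z=(\delta k_1,k'')$. Put $z_\pm=z\pm q/2$ and $N_\pm=(z_1^2+\delta^2|z''_\pm|^2)^{1/2}$. Then $dk=dz/\delta$ and
\[
\delta^4\Phi=\frac14\bigg(|q|^2-\frac{4\delta^2(z\cdot q)^2}{(N_++N_-)^2}\bigg)^{2}\frac{N_+^2N_-^2}{|z_+|^2|z_-|^2}.
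\]
For $\delta\le1$ this lies in $[0,\frac14]$. As $\delta\to0$ it converges almost everywhere to
\[
\Phi_0=\frac{z_1^4}{4|z_+|^2|z_-|^2}.
\]

To control large $z$, replace $q$ by $\zeta q$. Since $z_1^2+\delta^2|z''|^2\ge\delta^2|z|^2$, the function $\delta^4\Phi$ extends holomorphically to $|\zeta|\le|z|/10$, and is $O(|z|^4)$ there, uniformly in $\delta$. Its Taylor series in $\zeta$ is the expansion at infinity. By Cauchy's estimates, the remainder after the term of degree $-d$ is uniformly $O(|z|^{-d-1})$. The homogeneous terms are uniformly bounded on $|z|=1$, and they converge to those of $\Phi_0$ where $z_1\ne0$. By dominated convergence, $\delta^5\kappa(\sigma_\delta,q)$ tends to the number which the same rule assigns to $\Phi_0$.

Now $\Phi_0=\frac14\theta_1^4\,u^2(1-v^2)^2/(u+1-v^2)^2$. So the integrand in $u$ is
\[
\frac{u^{(d+1)/2}}{(1+u)^{1/2}(u+1-v^2)}=\frac12\int_0^1\frac{u^{(d+1)/2}}{(u+1-xv^2)^{3/2}}\,\frac{dx}{\sqrt{1-x}} .
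\]
By \eqref{beta} this contributes a positive multiple of $\gamma_d$ for every $v$, and the remaining weight is non-negative.
\end{proof}

\section{Corrugations}\label{corr}

For an ovaloid $\Sigma$ and $0\ne q\in T^*_x\Sigma$, let $\kappa(x,q)$ be the number obtained from the metric on $T_x^*\Sigma$ and the function $\sigma(x,\cdot)$ of \eqref{symbol}. Its sign does not depend on the normalization of $dk$.

\begin{prop}\label{diverge}
Let $\Sigma$ be a regular ovaloid with $\kappa(x_0,q)\ne0$. There is a family of regular ovaloids, converging to $\Sigma$ in $C^2$, along which $F\to+\infty$ if $\kappa(x_0,q)>0$, and $F\to-\infty$ if $\kappa(x_0,q)<0$.
\end{prop}

Near $x_0$, write $\Sigma$ as the graph of a function $g$ over a ball in $\R^d$, and let $e$ be the vertical unit vector. In these coordinates, extend $q$ as a constant covector, and let $dk$ be Lebesgue measure. Choose a real smooth function $\chi\not\equiv0$, supported so near $x_0$ that $\kappa(x,q)$ has constant sign on its support. For small $h,\tau>0$ put
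\[
f=\chi(x)\cos(q\cdot x/h),\qquad\Sigma_\tau=\{p+\tau h^2f(p)\,e\}.
\]
Since $h^2f$ is bounded in $C^2$, the hypersurface $\Sigma_\tau$ is an ovaloid at $C^2$ distance $O(\tau)$ from $\Sigma$. Let $K_\tau$ be its double layer operator, pulled back to $\Sigma$, and write $K=K_0$.

We work in the rescaled coordinates $y=x/h$. We write $\Aa^r$ for the class of $h$-dependent $\pdo$s of order $r$ whose symbols are uniformly bounded in these coordinates. The definition, and the properties (A1)--(A4) used below, are in the Appendix.

\subsection{The relative operator}

\begin{lem}\label{relative}
Let $X=h^2K^{-1}[R,f]\nabla$. Then $X\in\Aa^0$, and $K_\tau=K(I+Y)$, where
\[
Y=\tau X+O(\tau^2h),\qquad\partial_\tau Y=X+O(\tau h)\qquad\text{in }\Aa^0 .
\]
\end{lem}

\begin{proof}
By (A1) and (A2), $X=(hK^{-1})[R,f](h\nabla)$ lies in $\Aa^2$. By Lemma~\ref{first}, $X=K^{-1}\partial_\tau K_\tau|_{\tau=0}$, which has order zero for each $h$. So the homogeneous terms of degrees $2$ and $1$ vanish, and $X\in\Aa^0$.

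It remains to show that $h^{-2}\partial_\tau^2K_\tau$ is bounded in $\Aa^{-1}$, for then $K^{-1}\partial_\tau^2K_\tau=O(h)$ in $\Aa^0$. With $r=|y-y'|$, the kernel of $K_\tau$ with respect to $dy'$ is a constant times
\[
h\,r^{1-d}\,(g_2+\tau f_2)\,\big(1+(g_1+\tau hf_1)^2\big)^{-n/2}.
\]
Here
\[
g_1=\frac{g(x)-g(x')}{|x-x'|},\qquad g_2=\frac{g(x)-g(x')-\nabla g(x')\cdot(x-x')}{|x-x'|^2},
\]
and $f_1,f_2$ are the same quotients for $f$, formed in the variable $y$. Of two $\tau$-derivatives, at least one falls on the last factor and produces $hf_1$.

For $r\le2$, the four quotients are smooth in $(y,r,\theta)$ with uniformly bounded derivatives. This part of $h^{-2}\partial_\tau^2K_\tau$ is therefore bounded in $\Aa^{-1}$.

For $r\ge1$, the functions $f_1,f_2$ and all their derivatives in $(y,y')$ are $O(1/r)$. So the kernel of $h^{-2}\partial_\tau^2K_\tau$ and all its derivatives are $O(r^{-d-1})$. If one point is in $\mathrm{supp}\,\chi$ and the other is outside the chart, then $r\asymp1/h$, and direct differentiation gives the same bound $O(h^{d+1})$. If neither point is in $\mathrm{supp}\,\chi$, the kernel vanishes. By Schur's test, this part is bounded in $\Aa^{-\infty}$.
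\end{proof}

In particular $\Sigma_\tau$ is regular for small $\tau$, uniformly in $h$.

Freeze at $x$ the coefficients of the principal symbols of $K^{-1}$, $R$ and $\nabla$, and also the cutoff $\chi$. By \eqref{symbol} and Lemma~\ref{first}, $X$ is then replaced, up to an overall sign, by the operator $X_x$ on $\R^d$ given by
\begin{equation}\label{model}
X_x\,e^{ik\cdot y}=(e\cdot\nu)\,\chi(x)\sum_\pm\frac{G(k,k\pm q)}{\sigma(x,k\pm q)}\,e^{i(k\pm q)\cdot y}.
\end{equation}
In the coordinates $y$, each homogeneous term of the symbol of $X$ agrees with that of $X_{hy}$ up to $O(h)$, together with its derivatives. In the same sense, the symbol of $hK^{-1}$ agrees with $4|k|/\sigma(hy,k)$. By \eqref{model}, the mean in $y$ of the symbol of $X_x^2$ is
\begin{equation}\label{mean}
(e\cdot\nu)^2\chi(x)^2\sum_\pm\Phi(k\pm q/2,q).
\end{equation}

\subsection{Proof of Proposition~\ref{diverge}}

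Write $F(\tau)=F(\Sigma_\tau)$, $Q_\tau=|K_\tau|^{-1}$ and $L=\log(1/h)$, and set
\[
J=(2\pi)^{-d}\int(e\cdot\nu)^2\chi(x)^2\,\kappa(x,q)\,dx .
\]
Then $J$ is non-zero and has the sign of $\kappa(x_0,q)$. By Lemma~\ref{relative} and (A3),
\[
P_\tau:=K_\tau^{-1}\partial_\tau K_\tau=X-\tau X^2+O(\tau^2+\tau h)\quad\text{in }\Aa^0 .
\]
Apply \eqref{variation} at $\tau$ and at $0$, and use (A4). We obtain
\begin{equation}\label{three}
\begin{split}
F'(\tau)-F'(0)={}&\underbrace{\ell(P_\tau,Q_\tau)-\ell(X,Q_0)}_{\rm(I)}
-\tau L\underbrace{\res(X^2)}_{\rm(II)}+\tau\underbrace{\TR(X^2)}_{\rm(III)}\\
&+O\big((\tau^2+\tau h)h^{-d}L\big).
\end{split}
\end{equation}
We claim that, as $h,\tau\to0$, the three terms behave as follows:
\begin{equation}\label{table}
\begin{array}{c|ccc}
 & {\rm(I)} & {\rm(II)} & {\rm(III)}\\ \hline
d\text{ even}\ & O(\tau h^{-d}) & \ h^{-d}(-2J+O(h))\ & O(h^{-d})\\
d\text{ odd}\ & o(\tau h^{-d}) & O(h^{1-d}) & h^{-d}(2J+o(1)).
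\end{array}
\end{equation}

\medskip\noindent\underline{Term (I)}:
The operator $hQ_\tau$ has the same homogeneous terms as $(I+Y)^{-1}hK^{-1}$. So the density defining $\ell(P_\tau,Q_\tau)$ is a smooth function of finitely many derivatives of the homogeneous terms of $hK^{-1}$, $Y$ and $\partial_\tau Y$. Expand it in $\tau$. Up to $O(\tau^2+\tau h)$, its increment is $\tau$ times a density which is quadratic in $X_x$ and is computed with frozen coefficients.

This density is a trigonometric polynomial in $q\cdot y$, with coefficients smooth and compactly supported in $x=hy$. The oscillating terms integrate to $O(h^\infty)$. Hence
\[
{\rm(I)}=\tau h^{-d}\Big(\int p(x,q)\,dx+O(\tau+h)\Big),
\]
where $p$ is the mean in $y$. This suffices for even $d$.

The term of degree $-j$ in the symbol of $X_x$ has coefficients which are homogeneous polynomials of degree $j+2$ in $q$. In the composition and parametrix formulas, each $y$-derivative brings one factor of $q$ and lowers the degree by one. Since $\ell$ selects degree $-d$, the function $p(x,\cdot)$ is a homogeneous polynomial of degree $d+4$. It is also even, because $f$ is unchanged under $q\mapsto-q$. So $p=0$ for odd $d$.

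\medskip\noindent\underline{Term (II)}:
Again we may freeze coefficients and discard the oscillating terms, with error $O(h^{1-d})$. By \eqref{mean} and \S\ref{kappa}, the term of degree $-d$ then integrates over the unit sphere to $2(e\cdot\nu)^2\chi^2\rho$. Now $\rho=-\kappa$ for even $d$, and $\rho=0$ for odd $d$.

\medskip\noindent\underline{Term (III)}:
For even $d$ the bound is part of (A4). For odd $d$, write
\begin{equation}\label{factors}
X=(hB_1)f(hB_2)-(hB_3)f(hB_4),
\end{equation}
where $(B_1,B_2,B_3,B_4)=(K^{-1}R,\ \nabla,\ K^{-1},\ R\nabla)$. The $B_i$ have order one and do not depend on $h$. We modify them twice by smoothing operators, on which $\TR$ is the ordinary trace.

First multiply each $B_i$ on both sides by a cutoff which is supported in the chart and equals one near $\mathrm{supp}\,\chi$. Each resulting error in $X^2$ contains a fixed smoothing operator as a factor, so its trace is $O(1)$.

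Next remove smoothly from the symbol of each $hB_i$ the part where $|h\xi|\le\eta$, with $0<\eta<1$. The part removed has Hilbert--Schmidt norm $O((\eta/h)^{d/2})$ between any two of the spaces $H^s_h$, as $h\to0$. The inclusion $H_h^{d}\to L^2$ has Hilbert--Schmidt norm $O(h^{-d/2})$. So $\TR(X^2)$ changes by $O(\eta^{d/2}h^{-d})$.

For fixed $\eta$, each $hB_i$ now has a symbol in $(x,k)$, $k=h\xi$, equal to its truncated principal symbol plus $h$ times a bounded classical symbol. Commuting such an operator past $e^{\pm iq\cdot x/h}$ translates $k$ by $\pm q$. Hence the symbol of the modified $X^2$ is
\[
b_0(x,k)+\sum_\pm e^{\pm2iq\cdot x/h}\,b_\pm(x,k)+O(h),
\]
where all terms are classical symbols with compact support in $x$. The function $b_0$ differs from \eqref{mean} by a bounded function supported within $O(\eta)$ of $k=0,\pm q$. The oscillating terms integrate to $O(h^\infty)$. By \S\ref{kappa},
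\[
\limsup_{h\to0}\big|h^d\TR(X^2)-2J\big|=O(\eta^{d/2}).
\]
Letting $\eta\to0$ completes the proof of \eqref{table}.

\medskip
It remains to bound $F'(0)=-\Tr^{Q_0}(X)$. By \eqref{factors}, for large $\re s$,
\[
\Tr(XQ_0^{-s})=h^2\Tr\big(f\,(B_2Q_0^{-s}B_1-B_4Q_0^{-s}B_3)\big).
\]
The operator multiplying $f$ does not depend on $h$. Its kernel on the diagonal continues meromorphically with values in smooth densities. Therefore $F'(0)=O(h^2)$.

Now integrate \eqref{three} from $0$ to $\tau=L^{-2}$. The error term contributes $o(\tau^2h^{-d})$, and \eqref{table} gives
\[
F(\Sigma_{\tau})-F(\Sigma)=\big(J+o(1)\big)\,h^{-d}\times
\begin{cases}L^{-3},&d\text{ even},\\ L^{-4},&d\text{ odd}.\end{cases}
\]
As $h\to0$ this diverges with the sign of $J$, while $\Sigma_\tau\to\Sigma$ in $C^2$.\qed

\subsection{Proof of Theorem~\ref{main}}

The sphere is regular, and on it $\sigma$ is constant. By Proposition~\ref{signs}, $\kappa$ has the sign of $-\gamma_d$ there.

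At a point on the equator of $E_t$, the principal curvatures are $t^{-2},1,\dots,1$. So by \eqref{symbol}, $\sigma$ is a positive multiple of $\sigma_\delta$, where
\[
\delta^2=\frac{(d-1)t^2}{1+(d-2)t^2}.
\]
By Lemma~\ref{generic} and Proposition~\ref{signs}, we may choose a small $t$ for which $E_t$ is regular and $\kappa$ has the sign of $+\gamma_d$ for a suitable $q$.

Apply Proposition~\ref{diverge} to these two ovaloids. One gives $F\to-\infty$ and the other gives $F\to+\infty$, in the order determined by \eqref{sign}.\qed

\appendix

\section{Uniform Families of Pseudodifferential Operators}

The manifolds $h^{-1}\Sigma$, $0<h\le1$, have uniformly bounded geometry and volume $O(h^{-d})$. We use the standard calculus in this setting (cf.\ \cite{Sh}), in the following form.

\subsection{The classes $\Aa^r$}

Let $H^s_h$ be the Sobolev space with norm $\|(1+h^2\Delta)^{s/2}u\|$, where $\Delta\ge0$ is the Laplacian of $\Sigma$. Let $\Aa^{-\infty}$ consist of the families which are bounded $H_h^{-N}\to H_h^N$, uniformly in $h$, for every $N$.

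Fix a finite atlas, and use in each chart the coordinates $y=x/h$. A family $P$ belongs to $\Aa^r$ if the following hold for cutoffs $\chi_1,\chi_2$ independent of $h$.
\begin{itemize}
\item If the supports are disjoint, then $\chi_1P\chi_2\in\Aa^{-\infty}$.
\item If the supports lie in one chart, then $\chi_1P\chi_2=\chi_1\,a(y,D_y)\,\chi_2$ modulo $\Aa^{-\infty}$. Here $a$ is a classical symbol of order $r$. The estimates for $a$, for its homogeneous terms and for the remainders are uniform in $y$ and $h$.
\end{itemize}
For example, multiplication by $\chi(x)\cos(q\cdot x/h)$ is in $\Aa^0$.

\medskip\noindent\textbf{(A1)} \emph{We have $\Aa^r\Aa^{r'}\subset\Aa^{r+r'}$, and elements of $\Aa^r$ are uniformly bounded $H_h^{s+r}\to H_h^s$.}

This holds because each constant in the usual composition and continuity theorems depends on only finitely many symbol seminorms.

\medskip\noindent\textbf{(A2)} \emph{If $P$ is a fixed classical $\pdo$ of order $r\ge0$, then $h^rP\in\Aa^r$.}

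The part of the symbol with $|h\xi|\ge1$ has homogeneous terms $h^jp_{r-j}(hy,k)$ and satisfies the required estimates. The rest lies in $\Aa^{-\infty}$, since $h^rP$ is uniformly bounded $H_h^{s+r}\to H_h^s$.

\medskip\noindent\textbf{(A3)} \emph{If $Y$ is bounded in $\Aa^0$, and its $L^2$ operator norm and principal symbol are bounded by $\frac12$, then $(I+Y)^{-1}$ is bounded in $\Aa^0$.}

The parametrix construction gives $E\in\Aa^0$ with $E(I+Y)=I-R_1$ and $(I+Y)E=I-R_2$, where $R_i\in\Aa^{-\infty}$. Then $(I+Y)^{-1}=E+R_1E+R_1(I+Y)^{-1}R_2$.

\subsection{Regularized traces}

Let $P$ be a classical $\pdo$, and let $Q$ be elliptic of order one with positive principal symbol and positive spectrum. In any local coordinates $y$, define three densities:
\begin{itemize}
\item $\TR_y(P)$ is $(2\pi)^{-d}$ times the finite part of the integral of the full symbol of $P$ over large balls in $k$;
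\item $\res_y(P)$ is $(2\pi)^{-d}$ times the integral over the unit sphere of the term of degree $-d$ in that symbol;
\item $\res_{y,0}(P\log Q)$ is the same integral for the logarithm-free term of degree $-d$ in the symbol of $P\log Q$.
\end{itemize}
The formula of Paycha and Scott \cite{PS} states that, as $s\to0$,
\begin{equation}\label{PS}
\Tr(PQ^{-s})=\frac1s\int\res_y(P)\,dy+\int\big(\TR_y(P)-\res_{y,0}(P\log Q)\big)\,dy+O(s),
\end{equation}
both integrands being independent of the coordinates.

Fix a partition of unity subordinate to the atlas. In \S\ref{corr}, take the member belonging to the graph chart to equal one near $\mathrm{supp}\,\chi$. Using this partition and the rescaled coordinates, put
\[
\TR(P)=\int\TR_y(P)\,dy,\qquad\res(P)=\int\res_y(P)\,dy,
\]
\[
\ell(P,Q)=\int\res_{y,0}\big(P\log(hQ)\big)\,dy .
\]
The functional $\TR$ is linear and equals $\Tr$ on smoothing operators. The density defining $\ell$ is computed from the symbol of the resolvent of $hQ$ \cite{Se}. It involves only finitely many derivatives of finitely many homogeneous terms of $P$ and $hQ$.

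\medskip\noindent\textbf{(A4)} \emph{We have}
\[
\Tr^Q(P)=\TR(P)-\ell(P,Q)-\log(1/h)\,\res(P).
\]
\emph{If $P$ is bounded in $\Aa^r$, then $\TR(P)$ and $\res(P)$ are $O(h^{-d})$.}

The identity follows from \eqref{PS} for the weight $hQ$, since $Q^{-s}=h^s(hQ)^{-s}$. For the estimate, both densities are uniformly bounded: the symbols are, and so, by Sobolev's embedding, are the kernels of elements of $\Aa^{-\infty}$ in the coordinates $y$. The total volume is $O(h^{-d})$.

\end{document}
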